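\documentclass{article}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}

\title{Optimal Load Balancing with Delayed Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study how to route jobs to $n$ parallel queues when each server has its own exponential service rate and the dispatcher learns the state of each server only after a delay. The design of algorithms for such systems was posed as an open problem by Lipshutz in 2019. We determine the minimum mean number of jobs over all policies up to a constant factor, uniformly in the number of servers, the load and the delays. The answer is a minimization over \emph{fairness measures}, which describe how the idle capacity is shared among the servers. It is attained by a simple rule that applies Join-the-Shortest-Queue to counters driven by the delayed service reports, a small fraction of which are discarded on purpose. For a common delay $\tau$ and load $1-\eps$, we also obtain exact heavy-traffic asymptotics. When $\eps^2\tau\to0$, the optimal cost is the cost $1/\eps$ of a fully pooled system plus an explicit safety stock at each server. In particular, for any fixed $\tau>0$ and any $n$, it is asymptotic to $1/\eps+n\log(1/\eps)/\log\log(1/\eps)$. When $\eps^2\tau\to\infty$ and $n\to\infty$, the reports have no first-order value and a weighted round-robin policy is optimal. The proofs combine a sample-path comparison, in which the servers are detached from their queues in time, with lower bounds that depend on the policy only through its fairness measure.
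\end{abstract}

\section{Introduction}\label{sec:intro}

A dispatcher in a data center never sees the current state of its servers. Reports have to cross a network, and when jobs are short or servers are remote, many jobs can be completed while a report is in transit. The dispatcher then faces a trade-off that is absent under perfect information. If it keeps the queues short, a server may run out of work before the dispatcher can react. If it keeps them long, jobs wait. The trade-off is most severe at high load, where there is little capacity to waste.

Most of the theory of load balancing assumes that information is instantaneous. In that setting, Join-the-Shortest-Queue (JSQ) is optimal for identical exponential servers \cite{Winston}, and in heavy traffic it behaves like a single pooled server \cite{FoschiniSalz,EryilmazSrikant}. Its many-server behavior is also well understood \cite{EschenfeldtGamarnik,Braverman,GuptaWalton,You}; see \cite{Survey} for a survey.

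Much less is known when information is delayed. Mitzenmacher \cite{Mitzenmacher} showed that JSQ can perform very poorly on old information, because many jobs follow the same outdated report, and Dahlin \cite{Dahlin} proposed heuristics that account for the age of a report. For two queues in discrete time, Kuri and Kumar \cite{KuriKumar} proved that joining the queue with the smallest expected length is optimal for a delay of one slot, and showed that this can fail for longer delays. Zhou, Shroff and Wierman \cite{ZSW} gave conditions under which policies based on outdated estimates remain heavy-traffic optimal for a fixed number of servers. Lipshutz \cite{Lipshutz} listed load balancing with messaging or routing delays as an open problem.

The closest work on this problem is that of Atar and Lipshutz \cite{AtarLipshutz}. They derived diffusion limits, for a fixed number of servers, when JSQ is applied to estimated queue lengths, and compared several estimators by simulation. Their results describe particular policies. To our knowledge, neither the best achievable performance nor a policy that comes close to it was known as a joint function of the number of servers, the load and the delay.

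Our approach has parallels in the recent paper of B\"uke, Mukhopadhyay and Tekin \cite{BMT}, which treats individually heterogeneous servers with instantaneous information. Two of its ideas have counterparts here. The first, which goes back to B\"uke and Qin \cite{BukeQin}, is to summarize a policy by the way its cumulative idleness is divided among the servers, instead of following the full state. This is especially useful here, since the full state includes the recent history of every server. The second, which extends a construction in \cite{Bhambay}, is to compare sample paths with an auxiliary system in which servers are detached from their queues. In \cite{BMT}, the auxiliary servers move from one queue to another. In our auxiliary system they are moved in time, so that the dispatcher can observe them without delay.

We borrow from inventory theory. A single server fed by a remote dispatcher resembles a lost-sales system with a lead time, with jobs as stock and idleness as lost demand. In that literature, base-stock policies are asymptotically optimal for large penalties \cite{Huh}, and constant-order policies are asymptotically optimal for long lead times \cite{Goldberg,XinGoldberg}. Our single-server inequalities are continuous-time versions of arguments from those papers. The additional difficulty in load balancing is that jobs cannot be ordered. They arrive at random, each must be assigned at once, and the resulting interaction between servers must be controlled uniformly in $n$.

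\subsection{Contributions}
Below, $1-\eps$ is the load, and the cost is the long-run mean number of jobs in the system.
\begin{enumerate}
\item[(C1)] \textbf{The optimal cost for all parameters}\\
We determine the optimal cost up to a factor that depends only on the range of the service rates (Theorem~\ref{thm:universal}). The number of servers, the load and the individual delays are arbitrary. For a common delay, the answer is an elementary formula (Corollary~\ref{cor:common}).
\item[(C2)] \textbf{A policy that attains it}\\
We introduce the \emph{replay policy}, which keeps one counter per server and takes a fairness measure as its parameter. For a common delay, it attains the optimal order without knowing the delay.
\item[(C3)] \textbf{Exact asymptotics for short and moderate delays}\\
When $\eps^2\tau\to0$ and the optimal cost per server diverges, we identify the optimal cost to first order and prove that the replay policy attains it (Theorem~\ref{thm:sharp}). No relation between $n$ and $\eps$ is required.
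\item[(C4)] \textbf{Exact asymptotics for long delays}\\
When $\eps\to0$, $\eps^2\tau\to\infty$ and $n\to\infty$, no policy improves on weighted round robin to first order (Theorem~\ref{thm:long}).
\end{enumerate}
In the remaining regimes, including the window in which $\tau$ is of order $\eps^{-2}$, our results give the order of the optimal cost but not its exact constant.

Section~\ref{sec:notation} fixes the notation, Section~\ref{sec:model} describes the model, and Section~\ref{sec:main} states the results. Sections~\ref{sec:aux} and~\ref{sec:lower} develop the upper and lower bounds, which are combined in Section~\ref{sec:proofs}. Two technical proofs and a dependency map are given in the appendices.

\section{Notation}\label{sec:notation}

We write $x_+=\max(x,0)$, $x_-=(-x)_+$, and $\II(\cdot)$ for an indicator. For a counting process $N$, we let $N(s,t]=N(t)-N(s)$. Service rates lie in a fixed interval $[\mu_{\min},\mu_{\max}]\subset(0,\infty)$. The positive constants $c$ and $C$ may change from line to line and depend only on this interval, unless a subscript says otherwise. We write $f\asymp g$ if $cg\le f\le Cg$, and $f\sim g$ if $f/g\to1$.

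Let $\Pi$ be a unit-rate Poisson process. We use two classical facts about its suprema \cite{Asmussen}. By the Pollaczek--Khinchine formula,
\begin{equation}\label{eq:supup}
\EE\sup_{s\ge0}\bigl(\Pi(s)-(1+v)s\bigr)=\frac1{2v},\qquad v>0.
\end{equation}
For $0<v<1$, the variable $\sup_{s\ge0}((1-v)s-\Pi(s))$ is exponential, and its rate $\theta>0$ solves $(1-v)\theta=1-e^{-\theta}$. Since $1-\theta/2\le(1-e^{-\theta})/\theta\le(1+\theta/2)^{-1}$, we have
\begin{equation}\label{eq:supdown}
\frac{1-v}{2v}\le\EE\sup_{s\ge0}\bigl((1-v)s-\Pi(s)\bigr)\le\frac1{2v}.
\end{equation}

For $a\ge0$ and $\ell>0$, define
\begin{equation}\label{eq:Phi}
\Phi(a,\ell):=\inf_{\theta>0}\frac{a(e^\theta-1-\theta)+\ell}{\theta}.
\end{equation}
Then $\Phi(0,\ell)=0$. For $a>0$, Legendre duality \cite[Chapter~2]{BLM} shows that $\Phi(a,\ell)$ is the positive solution $x$ of $\Lambda_a(x)=\ell$, where
\[
\Lambda_a(x):=(a+x)\log(1+x/a)-x
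\]
is the Poisson rate function. By \eqref{eq:Phi}, $\Phi$ is nondecreasing in both arguments, and for $r\in(0,1]$,
\begin{equation}\label{eq:Phiprop}
\Phi(ra,\ell)\ge r\Phi(a,\ell),\qquad \Phi(a,r\ell)\ge r\Phi(a,\ell),\qquad \sqrt{2a\ell}\le\Phi(a,\ell)\le\sqrt{2a\ell}+\ell.
\end{equation}
Since $\Lambda_a(x)\asymp x\log(1+x/a)$, we also have
\begin{equation}\label{eq:Phiorder}
\Phi(a,\ell)\asymp\sqrt{a\ell}+\frac{\ell}{\log(e+\ell/a)}.
\end{equation}
Finally, for $a\ge0$ and $v\in(0,1]$, let
\[
\ell(a,v):=\log\Bigl(e+\frac1{v\sqrt{1+a}}\Bigr),\qquad
\psi(a,v):=\Phi\bigl(\hat a,\ell(\hat a,v)\bigr),\quad\text{where }\hat a:=\min(a,v^{-2}).
\]
We will see that $\psi(a,v)$ is the order of the safety stock needed by a server that can complete $a$ jobs on average during one delay and may idle a fraction $v$ of the time. Note that $\psi(a,v)\asymp1/v$ when $a\ge v^{-2}$.

\section{Model Description and the Fairness Measure}\label{sec:model}

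Jobs arrive according to a Poisson process $A$ of rate $\lambda$, and each is routed on arrival to one of $n$ servers. Server $k$ works whenever its queue is nonempty, with exponential service times of rate $\mu_k\in[\mu_{\min},\mu_{\max}]$. We set
\[
\mu:=\sum_k\mu_k,\qquad\rho:=\lambda/\mu,\qquad\eps:=1-\rho,\qquad\delta:=\mu-\lambda=\eps\mu.
\]

\begin{assumption}\label{asm}
The load satisfies $1/2\le\rho<1$, and the system is initially empty.
\end{assumption}

The restriction $\rho\ge1/2$ is harmless. Below this load, random routing in proportion to the rates has cost at most $2\lambda/\mu_{\min}$, and every policy has cost at least $\lambda/\mu_{\max}$.

Let $N_1,\dots,N_n$ be independent Poisson processes on the whole real line, with rates $\mu_1,\dots,\mu_n$, independent of $A$. A point of $N_k$ is a service completion if server $k$ is busy, and is \emph{unused} otherwise. Let $A_k(t)$ count the jobs routed to server $k$ in $(0,t]$, and let $U_k(t)$ count its unused points. The number of jobs at server $k$ is
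\begin{equation}\label{eq:lindley}
Q_k(t)=A_k(t)-N_k(0,t]+U_k(t)=\sup_{0\le s\le t}\bigl(A_k(s,t]-N_k(s,t]\bigr).
\end{equation}

Information from server $k$ reaches the dispatcher after a deterministic delay $\tau_k\ge0$. A policy is \emph{admissible} if its decision at time $t$ depends only on the arrival times up to $t$, its own past decisions, the paths $(Q_k(s):s\le t-\tau_k)$ for all $k$, and independent randomization. There is no restriction on memory or computation. A common routing delay $r$ is covered as well: shifting the servers' clocks adds $r$ to every $\tau_k$, and adds the constant $\lambda r$ to the cost for the jobs in transit. The cost of a policy $\pi$ and the optimal cost are
\[
J(\pi):=\limsup_{t\to\infty}\frac1t\int_0^t\EE\sum_kQ_k(s)\,ds,\qquad J^*:=\inf_\pi J(\pi).
\]
By Little's law, $J(\pi)/\lambda$ is the mean response time in steady state.

We may assume that the dispatcher observes all points of $N_k$ up to time $t-\tau_k$, including the unused ones. Indeed, once it learns that a server was idle, it can generate the unused points of that period from a private Poisson process of rate $\mu_k$, and it can do the same for negative times. Substituting these points for the original ones does not change $Q_k$. The resulting processes, together with $A$, have constant intensities in a common filtration and no common jumps. They are therefore independent Poisson processes by Watanabe's theorem \cite[Chapter~II]{Bremaud}. In practice, an idle server could simply send heartbeat messages at rate $\mu_k$. From now on, a policy may use $N_k$ up to time $t-\tau_k$ and no later.

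We next define the fairness measure of a policy with $J(\pi)<\infty$, without assuming that it has a stationary distribution. Choose times $t_i\to\infty$ along which $\EE\sum_kQ_k(t_i)$ is bounded. For a process $f$, write
\[
\av{f}:=\lim_{i\to\infty}\frac1{t_i}\int_0^{t_i}\EE f(t)\,dt,
\]
where we pass to a subsequence along which the countably many averages used below converge. Changing $f$ on a bounded time interval does not affect $\av f$. Let
\[
q_k:=\av{Q_k},\qquad u_k:=\mu_k\av{\II(Q_k=0)}=\lim_i\frac{\EE U_k(t_i)}{t_i}.
\]
Then $\sum_kq_k\le J(\pi)$. By \eqref{eq:lindley}, $\EE A_k(t_i)/t_i\to\mu_k-u_k$, and hence $\sum_ku_k=\delta$.

\begin{definition}
The \emph{fairness measure} of $\pi$ is the probability vector $\eta^\pi:=(u_k/\delta:1\le k\le n)$.
\end{definition}

This is a long-run, capacity-weighted version of the fairness process of \cite{BukeQin,BMT}. The measure $\eta^\circ:=(\mu_k/\mu:1\le k\le n)$ corresponds to every server idling the same fraction $\eps$ of the time.

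Two bounds hold regardless of the delays. The total number of jobs dominates an $M/M/1$ queue with service process $\sum_kN_k$, and $q_k\ge(\mu_k-u_k)/\mu_k$. Therefore
\begin{equation}\label{eq:basic}
J(\pi)\ge\rho/\eps\qquad\text{and}\qquad J(\pi)\ge\lambda/\mu_{\max}\ge cn.
\end{equation}

\section{Main Results}\label{sec:main}

We first describe the policy and then state the results, whose proofs are given in Section~\ref{sec:proofs}. Let $\cH$ be the set of probability vectors $\eta$ with $0<\delta\eta_k\le\mu_k$ for all $k$.

\begin{definition}\label{def:replay}
For $\eta\in\cH$ and $\kappa\in(0,1/2]$, the \emph{replay policy} $\RP(\eta,\kappa)$ keeps counters $Z_1,\dots,Z_n$, which are initially zero.
\begin{enumerate}[(i)]
\item An arriving job is routed to the server with the smallest counter, with ties going to the smallest index. That counter is increased by one.
\item When a point of $N_k$ is observed, $\tau_k$ time units after it occurred, it is discarded with probability $p_k:=\kappa\delta\eta_k/\mu_k$, independently of everything else. Otherwise $Z_k$ is replaced by $(Z_k-1)_+$.
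\end{enumerate}
\end{definition}

Discarding reports hands a share $\kappa$ of the spare capacity to the individual servers, in the proportions $\eta$. They use it to absorb the errors caused by the delay. The remaining share absorbs the fluctuations of the arrival stream. For $\eta\in\cH$, let
\[
\Psi(\eta):=\sum_k\psi\bigl(\mu_k\tau_k,\ \delta\eta_k/\mu_k\bigr).
\]

\begin{theorem}\label{thm:universal}
For all $n$, all rates and all delays, the following statements hold.
\begin{enumerate}[(i)]
\item For every $\eta\in\cH$, we have $J(\RP(\eta,1/2))\le C\bigl(n+1/\eps+\Psi(\eta)\bigr)$.
\item For every admissible $\pi$ with finite cost, we have $J(\pi)\ge c\bigl(n+1/\eps+\Psi((\eta^\pi+\eta^\circ)/2)\bigr)$.
\end{enumerate}
Consequently,
\[
J^*\asymp n+\frac1\eps+\inf_{\eta\in\cH}\Psi(\eta).
\]
\end{theorem}

The three terms account for the jobs in service, the congestion of a fully pooled system, and the lack of current information. The last term is a minimization over $n$ numbers, although the policies over which $J^*$ is defined may depend on the entire history. When all delays are equal, the minimization can be dispensed with.

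\begin{corollary}\label{cor:common}
Suppose that $\tau_k=\tau>0$ for all $k$, and let $\ell=\ell(\tau,\eps)$. Then
\[
\frac{J^*}{\lambda}\asymp\frac{J(\RP(\eta^\circ,1/2))}{\lambda}\asymp1+\frac1{n\eps}+\min\left\{\frac1\eps,\ \sqrt{\tau\ell}+\frac{\ell}{\log(e+\ell/\tau)}\right\}.
\]
\end{corollary}

The policy $\RP(\eta^\circ,1/2)$ discards each report with probability $\eps/2$ and makes no use of the value of $\tau$. Our second result removes the constant factor when the delay is short compared with $\eps^{-2}$, the relaxation time of a single queue.

\begin{theorem}\label{thm:sharp}
Suppose that $\tau_k=\tau\ge0$ for all $k$, and let
\[
\ell=\ell(\tau,\eps),\qquad G:=\frac1\eps+\sum_k\Phi(\mu_k\tau,\ell).
\]
There is a constant $C$ such that, whenever $\ell\ge C$,
\[
G-C\bigl(\ell^{-1/4}G+n\bigr)\le J^*\le J\bigl(\RP(\eta^\circ,\ell^{-1/2})\bigr)\le G+C\bigl(\ell^{-1/4}G+\sqrt{nG}+n\bigr).
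\]
In particular, along any sequence of systems with $\eps^2(1+\tau)\to0$ and $G/n\to\infty$, we have $J^*\sim G$, and the replay policy is asymptotically optimal.
\end{theorem}

\begin{corollary}\label{cor:regimes}
Let $\eps\to0$, let the delay $\tau$ be common to all servers, and let $n$ depend on $\eps$ in any way.
\begin{enumerate}[(i)]
\item If $\tau>0$ is fixed, then $\displaystyle J^*\sim\frac1\eps+n\,\frac{\log(1/\eps)}{\log\log(1/\eps)}$.
\item If $\tau/\log(1/\eps)\to\infty$ and $\eps^2\tau\to0$, then $\displaystyle J^*\sim\frac1\eps+\sum_k\sqrt{\mu_k\tau\log\frac1{\eps^2\tau}}$.
\item If $n$ is fixed and $\eps^2\tau\to0$, then $J^*\sim1/\eps$.
\end{enumerate}
\end{corollary}

Part (iii) says that a fixed number of servers can be pooled completely despite the delay. Part (i) shows that this fails in large systems. In the Halfin--Whitt regime $\eps=\beta/\sqrt n$, any fixed positive delay forces $J^*/n\sim\log n/(2\log\log n)$, whereas $J^*/n$ is bounded when $\tau=0$.

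Our last result concerns delays that are long compared with $\eps^{-2}$.

\begin{theorem}\label{thm:long}
Suppose that $\tau_k=\tau$ for all $k$, and that $n\to\infty$, $\eps\to0$ and $\eps^2\tau\to\infty$. Then
\[
J^*\sim\frac{\bigl(\sum_k\sqrt{\mu_k}\bigr)^2}{2\delta}.
\]
This value is attained asymptotically by a weighted round-robin policy that uses no reports and has fairness measure $\eta_k\propto\sqrt{\mu_k}$.
\end{theorem}

Square-root splits and periodic routing are familiar from open-loop dispatching; see, for example, \cite{AGN}. The point of Theorem~\ref{thm:long} is that they remain optimal among all policies that use the delayed reports.

\section{An Auxiliary System for Upper Bounds}\label{sec:aux}

Fix a replay policy. Let $\tilde N_k$ consist of the points of $N_k$ that are not discarded, shifted forward in time by $\tau_k$. The processes $\tilde N_k$ are independent Poisson processes with rates
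\[
\nu_k:=(1-p_k)\mu_k\in[\mu_{\min}/2,\mu_{\max}],
\]
and they are independent of $A$. The counters $(Z_1,\dots,Z_n)$ are therefore the queue lengths of an ordinary JSQ system, with no delay, whose servers are driven by the $\tilde N_k$. We call it the \emph{auxiliary system}. Its spare capacity is
\[
\Delta:=\sum_k\nu_k-\lambda=(1-\kappa)\delta.
\]
The discrepancy between an auxiliary server and the real one is measured by
\[
B_k(t):=\sup_{s\le t}\bigl(\tilde N_k(s,t]-N_k(s,t]\bigr).
\]
This is a stationary process that does not involve the arrivals or the other servers.

\begin{proposition}\label{prop:compare}
Under the replay policy, $Q_k(t)\le Z_k(t)+B_k(t)$ for all $k$ and all $t\ge0$.
\end{proposition}

\begin{proof}
The real and auxiliary queues receive the same arrivals $A_k$. A job that joins the auxiliary queue in $(s,t]$ is either still there at time $t$ or has been removed by a point of $\tilde N_k$. Hence $A_k(s,t]\le Z_k(t)+\tilde N_k(s,t]$, and the claim follows from \eqref{eq:lindley}.
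\end{proof}

The two terms can now be bounded separately. For the first, we need an estimate for JSQ that is uniform in $n$ and has the exact pooled constant. Its proof is given in Appendix~\ref{app:jsq}.

\begin{proposition}\label{prop:jsq}
Consider a JSQ system with service rates $\nu_k\in[\mu_{\min}/2,\mu_{\max}]$, arrival rate $\lambda\ge n\mu_{\min}/2$ and spare capacity $\Delta>0$. Its long-run mean number of jobs is at most
\[
\frac\lambda\Delta+Cn+\frac{Cn}{\sqrt\Delta}.
\]
\end{proposition}

The second term is where the delay enters.

\begin{lemma}\label{lem:buffer}
Let $a=\mu_k\tau_k$, and write $p_k=\kappa v$ with $v\in(0,1]$ and $\kappa\in(0,1/2]$. Then $\EE B_k(0)\le2/p_k$. Moreover, for every $\gamma\in(0,1]$, with $\ell=\ell(a,v)$,
\begin{equation}\label{eq:buffer}
\EE B_k(0)\le2+\Bigl(1+\gamma+\frac{\log(64/(\kappa\gamma))}{\ell}\Bigr)\Phi(a,\ell).
\end{equation}
\end{lemma}

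\begin{proof}
We drop the index $k$ and rescale time so that $N$ has rate one and the delay is $a$. If $a=0$, then $B=0$, so assume that $a>0$. We have
\[
B(0)\le\sup_{w\ge0}\bigl(\tilde N(-w,0]-(1-p/2)w\bigr)+\sup_{w\ge0}\bigl((1-p/2)w-N(-w,0]\bigr).
\]
By \eqref{eq:supup} and \eqref{eq:supdown}, each term has mean at most $1/p$. This proves the first claim.

For the second claim, let $\Theta$ be the Poisson process of discarded points, which has rate $p$. Then
\begin{align*}
\tilde N(-w,0]-N(-w,0]&=N(-w-a,-a]-\Theta(-w-a,-a]-N(-w,0]\\
&=N(-w-a,-w]-N(-a,0]-\Theta(-w-a,-a].
\end{align*}
We have $\EE N(-a,0]=a$, and \eqref{eq:supdown} gives $\EE\sup_{w\ge0}(pw/2-\Theta(-w-a,-a])\le1$. Put $b=\gamma a$ and
\[
H_j:=\sup_{jb\le w\le(j+1)b}\bigl(N(-w-a,-w]-a\bigr),\qquad j\ge0.
\]
The $H_j$ are identically distributed, and
\begin{equation}\label{eq:blocks}
\EE B(0)\le1+\EE\sup_{j\ge0}(H_j-pjb/2).
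\end{equation}

For $w\in[0,b]$, split $(-w-a,-w]$ into $(-w-a,-a]$, $(-a,-b]$ and $(-b,-w]$. This bounds $H_0$ by a sum of three independent terms. One is a centered Poisson variable with parameter $a-b$, and the other two are maxima of compensated Poisson processes over intervals of length $b$. For a compensated Poisson process $M$, Doob's $L^2$ inequality applied to $e^{\theta M/2}$ gives $\EE\sup_{s\le b}e^{\theta M(s)}\le4\EE e^{\theta M(b)}$. Hence, with $g(\theta)=e^\theta-1-\theta$,
\[
\EE e^{\theta H_0}\le16e^{(1+\gamma)ag(\theta)},\qquad\theta>0.
\]
Bounding the supremum by a sum of exponentials, and using Jensen's inequality and $\sum_{j\ge0}e^{-jy}\le1+1/y$, we obtain
\begin{equation}\label{eq:lse}
\EE\sup_{j\ge0}(H_j-pjb/2)\le\frac1\theta\Bigl[(1+\gamma)ag(\theta)+\log\Bigl(16+\frac{32}{\theta p\gamma a}\Bigr)\Bigr].
\end{equation}

Choose $\theta$ to be the minimizer in \eqref{eq:Phi}. It satisfies $a\int_0^\theta se^s\,ds=\ell\ge1$, so $a\theta e^\theta\ge1$ and $a\theta^2e^\theta\ge2$. Thus $(a\theta e^\theta)^2\ge\max(1,2a)$, which gives $1/(a\theta)\le2e^\theta/\sqrt{1+a}$. Therefore
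\[
16+\frac{32}{\theta p\gamma a}\le\frac{64e^\theta}{\kappa\gamma}\Bigl(1+\frac1{v\sqrt{1+a}}\Bigr)\le\frac{64e^{\theta+\ell}}{\kappa\gamma}.
\]
Substitute this into \eqref{eq:lse} and \eqref{eq:blocks}. Since $(ag(\theta)+\ell)/\theta=\Phi(a,\ell)$ and $1/\theta\le\Phi(a,\ell)/\ell$, we obtain \eqref{eq:buffer}.
\end{proof}

Combining Propositions~\ref{prop:compare} and~\ref{prop:jsq}, and using $\Delta\ge\delta/2\ge cn\eps$, we arrive at
\begin{equation}\label{eq:master}
J(\RP(\eta,\kappa))\le\frac1{(1-\kappa)\eps}+Cn+C\sqrt{n/\eps}+\sum_k\EE B_k(0).
\end{equation}

\section{Policy-Independent Lower Bounds}\label{sec:lower}

Throughout this section, $\pi$ is any admissible policy with finite cost. We begin with an estimate for Poisson tails, proved in Appendix~\ref{app:poisson}.

\begin{lemma}\label{lem:poisson}
There is an absolute constant $\ell_0$ with the following property. If $a>0$, $v\in(0,1]$ and $\ell:=\ell(a,v)\ge\ell_0$, then there exists $\sigma=\sigma(a,v)$ such that
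\[
\PP(\Pi(a)\ge\sigma)\ge v\sqrt{1+a}\qquad\text{and}\qquad\sigma\ge a+(1-2\ell^{-1/2})\Phi(a,\ell)-3.
\]
\end{lemma}

For $0<s\le\tau_k$, let
\[
Y_k^s(t):=Q_k(t-s)+A_k(t-s,t]
\]
be the number of jobs available to server $k$ during $(t-s,t]$. The dispatcher must choose this number without seeing the service opportunities in that window. As in the lost-sales literature \cite{Huh}, this forces either a safety stock or idleness.

\begin{lemma}\label{lem:window}
For $0<s\le\tau_k$ and every real $\sigma$,
\[
\av{Y_k^s}\le q_k+\mu_ks\qquad\text{and}\qquad\PP(\Pi(\mu_ks)\ge\sigma)\,\av{(\sigma-Y_k^s)_+}\le u_ks.
\]
\end{lemma}

\begin{proof}
We have $\av{Q_k(\cdot-s)}\le q_k$ and $\av{A_k(\cdot-s,\cdot]}=(\mu_k-u_k)s$, which gives the first inequality. Since $Q_k(t)\ge0$, equation \eqref{eq:lindley} implies
\[
U_k(t-s,t]\ge\bigl(N_k(t-s,t]-Y_k^s(t)\bigr)_+\ge\bigl(\sigma-Y_k^s(t)\bigr)_+\,\II\bigl(N_k(t-s,t]\ge\sigma\bigr).
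\]
Routing decisions up to time $t$ use $N_k$ only up to time $t-\tau_k\le t-s$. Hence $Y_k^s(t)$ is independent of $N_k(t-s,t]$. Taking expectations and averaging over $t$ gives the second inequality, because $\av{U_k(\cdot-s,\cdot]}=u_ks$.
\end{proof}

\begin{proposition}\label{prop:single}
Let $K\ge1$ and $v\in(0,1]$. If $u_k\le Kv\mu_k$, then
\[
q_k\ge c_K\,\psi(\mu_k\tau_k,v)-C_K.
\]
\end{proposition}

\begin{proof}
We may assume that $\tau_k>0$. Choose $r\in(0,1)$, depending only on $K$, such that
\[
\log\frac1{2\sqrt r}\ge\max\{\ell_0,\,4(2+K)^2\}.
\]
If $v>\sqrt r$, then $\psi(\mu_k\tau_k,v)\le C_K$ and there is nothing to prove.

Otherwise, let $\hat a=\min(\mu_k\tau_k,v^{-2})$, $a=r\hat a$ and $s=a/\mu_k\le\tau_k$. Then $v\sqrt{1+a}\le2\sqrt r$, so $\ell:=\ell(a,v)\ge\max\{\ell_0,4(2+K)^2\}$. With $\sigma=\sigma(a,v)$, Lemmas~\ref{lem:poisson} and~\ref{lem:window} give
\[
\av{(\sigma-Y_k^s)_+}\le\frac{Kva}{v\sqrt{1+a}}\le K\sqrt a\le K\ell^{-1/2}\Phi(a,\ell).
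\]
Since $Y_k^s\ge\sigma-(\sigma-Y_k^s)_+$, it follows that
\[
q_k\ge\av{Y_k^s}-a\ge\bigl(1-(2+K)\ell^{-1/2}\bigr)\Phi(a,\ell)-3\ge\tfrac12\Phi(a,\ell)-3.
\]
Finally, $\ell\ge\ell(\hat a,v)$ and \eqref{eq:Phiprop} give $\Phi(a,\ell)\ge r\,\psi(\mu_k\tau_k,v)$.
\end{proof}

The maximum of the pooled bound \eqref{eq:basic} and the safety-stock bound is enough for Theorem~\ref{thm:universal}. For Theorem~\ref{thm:sharp}, we need to show that the two costs add. The reason is that the safety stocks act as a floor, above which the total fluctuates like a pooled queue.

\begin{proposition}\label{prop:additive}
In the setting of Theorem~\ref{thm:sharp}, if $\ell\ge C$, then $J(\pi)\ge(1-C\ell^{-1/4})G-Cn$.
\end{proposition}

\begin{proof}
For $\tau=0$, this follows from \eqref{eq:basic}, so let $\tau>0$. Put $a_k=\mu_k\tau$ and $\ell_k=\ell(a_k,\eps)$. Since $|\ell_k-\ell|\le C$, \eqref{eq:Phiprop} gives
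\begin{equation}\label{eq:ellk}
(1-C/\ell)\,\Phi(a_k,\ell)\le\Phi(a_k,\ell_k)\le(1+C/\ell)\,\Phi(a_k,\ell).
\end{equation}
Let $\sigma_k=\sigma(a_k,\eps)$, $\bar\sigma=\sum_k\sigma_k$ and $\bar\Phi=\sum_k\Phi(a_k,\ell)$. By Lemma~\ref{lem:poisson},
\begin{equation}\label{eq:sigmabar}
\bar\sigma\ge\mu\tau+(1-C\ell^{-1/2})\bar\Phi-3n.
\end{equation}

Consider
\[
Y(t):=\sum_kY_k^\tau(t)=\sum_kQ_k(t-\tau)+A(t-\tau,t].
\]
Lemma~\ref{lem:window}, together with $\sum_ku_k=\delta$, gives
\begin{equation}\label{eq:floor}
\av{(\bar\sigma-Y)_+}\le\sum_k\frac{u_k\tau}{\eps\sqrt{1+a_k}}\le d:=\mu\sqrt{\tau/\mu_{\min}}.
\end{equation}
By \eqref{eq:Phiprop}, $d\le C\ell^{-1/2}\bar\Phi$.

For $t\ge\tau$, the process $Y$ increases by one at every arrival, and it decreases by one only at points of $\sum_kN_k(\cdot-\tau)$. In the dispatcher's filtration, $Y$ is adapted and these two streams have intensities $\lambda$ and $\mu$. For any integer $j$, the mean of $(Y(t)-j)_+$ therefore grows at rate at least
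\[
\lambda\PP(Y(t)\ge j)-\mu\PP(Y(t)\ge j+1).
\]
This mean is bounded along $(t_i)$, because $Y(t)\le\sum_kQ_k(t)+\sum_kN_k(t-\tau,t]$. Hence $\av{\II(Y\ge j+1)}\ge\rho\av{\II(Y\ge j)}$. Iterating and summing, we obtain
\[
\av{(Y-j)_+}\ge\frac\rho\eps\av{\II(Y\ge j)}.
\]

Take $j=\lfloor\bar\sigma-\ell^{1/4}d\rfloor$. By \eqref{eq:floor} and Markov's inequality, $\av{(j-Y)_+}\le d$ and $\av{\II(Y<j)}\le\ell^{-1/4}$. Writing $Y=j+(Y-j)_+-(j-Y)_+$, we conclude that
\[
J(\pi)+\mu\tau\ge\av Y\ge\bar\sigma-1-(1+\ell^{1/4})d+(1-\ell^{-1/4})\frac\rho\eps.
\]
The claim follows from \eqref{eq:sigmabar}, the bound on $d$, and $\rho/\eps=1/\eps-1$.
\end{proof}

For long delays, we use the convexity argument of \cite{Goldberg,XinGoldberg}, which shows that a blind input is best when it is constant.

\begin{lemma}\label{lem:jensen}
If $w>0$ and $u_k\le w\mu_k$, then
\[
q_k\ge\frac{1-2e^{-\mu_k\tau_kw^2/2}}{2w}-\frac12.
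\]
\end{lemma}

\begin{proof}
The bound is trivial for $w\ge1$, so let $w<1$. By \eqref{eq:lindley}, for $t\ge\tau_k$,
\[
Q_k(t)\ge\sup_{0\le s\le\tau_k}\bigl(A_k(t-s,t]-N_k(t-s,t]\bigr).
\]
The increments of $N_k$ on $(t-\tau_k,t]$ are independent of the path of $A_k$ up to time $t$. Restrict the supremum to a finite set of values of $s$, and apply Jensen's inequality to the increments of $A_k$, first over the sample space and then over $t$. Their average is $(\mu_k-u_k)s\ge(1-w)\mu_ks$. Letting the finite set increase to a dense set, we obtain
\[
q_k\ge\EE\sup_{0\le s\le a}X(s),\qquad\text{where }X(s)=(1-w)s-\Pi(s)\text{ and }a=\mu_k\tau_k.
\]
Let $S'=\sup_{s\ge a}(X(s)-X(a))$. It is independent of $X(a)$, and by \eqref{eq:supdown} it is exponential with rate at least $2w$, so $\EE e^{wS'}\le2$. Also $\EE e^{wX(a)}\le e^{-aw^2/2}$. Since $y_+\le e^{wy}/(ew)$,
\[
\EE\sup_{s\ge0}X(s)-\EE\sup_{s\le a}X(s)\le\EE(X(a)+S')_+\le e^{-aw^2/2}/w.
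\]
The lower bound in \eqref{eq:supdown} completes the proof.
\end{proof}

\section{Analysis of the Optimal Cost}\label{sec:proofs}

We can now match the bounds of the two preceding sections.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
For part (i), let $a_k=\mu_k\tau_k$ and $v_k=\delta\eta_k/\mu_k$. If $a_k\le v_k^{-2}$, then \eqref{eq:buffer} with $\kappa=1/2$ and $\gamma=1$ gives $\EE B_k(0)\le2+C\psi(a_k,v_k)$. If $a_k>v_k^{-2}$, then $\EE B_k(0)\le4/v_k\le C\psi(a_k,v_k)$. The claim follows from \eqref{eq:master}, since $\sqrt{n/\eps}\le n+1/\eps$.

For part (ii), let $\eta=(\eta^\pi+\eta^\circ)/2$ and $v_k=\delta\eta_k/\mu_k=(u_k/\mu_k+\eps)/2$. Then $\eta\in\cH$ and $u_k\le2v_k\mu_k$. Summing Proposition~\ref{prop:single} over $k$, with $K=2$, gives $J(\pi)\ge c\Psi(\eta)-Cn$. Combining this with \eqref{eq:basic} proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:common}]
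Replacing $\tau$ by $\mu_k\tau$ changes $\hat a$ by a bounded factor and $\ell(\hat a,\eps)\ge1$ by a bounded amount. Hence $\psi(\mu_k\tau,\eps)\asymp\psi(\tau,\eps)$ by \eqref{eq:Phiprop}, and Theorem~\ref{thm:universal}(i) gives
\[
J(\RP(\eta^\circ,1/2))\le C\bigl(n+1/\eps+n\psi(\tau,\eps)\bigr).
\]
Under any policy with finite cost, at least half of the servers satisfy $u_k\le2\delta/n\le C\eps\mu_k$. Proposition~\ref{prop:single} for these servers, together with \eqref{eq:basic}, gives the matching lower bound.

It remains to evaluate $\psi(\tau,\eps)$, since $\lambda\asymp n$. If $\tau\le\eps^{-2}$, then $\psi(\tau,\eps)=\Phi(\tau,\ell)$, whose order is given by \eqref{eq:Phiorder}. In this case $\sqrt{\tau\ell}+\ell\le C/\eps$, because $z^2\log(e+1/z)$ is bounded for $z\le\sqrt2$. If $\tau>\eps^{-2}$, then $\psi(\tau,\eps)\asymp1/\eps\le\sqrt{\tau\ell}$. In both cases, $\psi(\tau,\eps)$ has the order of the minimum in the statement.
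\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The lower bound is Proposition~\ref{prop:additive}. For the upper bound, apply \eqref{eq:buffer} with $v=\eps$ and $\kappa=\gamma=\ell^{-1/2}$. Together with \eqref{eq:ellk}, this gives
\[
\EE B_k(0)\le2+(1+C\ell^{-1/2})\Phi(\mu_k\tau,\ell).
\]
Now use \eqref{eq:master} and $1/\eps\le G$. The last statement follows because $\eps^2(1+\tau)\to0$ implies $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regimes}]
In case (i), $\ell\sim\log(1/\eps)$. The equation $\Lambda_a(\Phi)=\ell$ gives $\Phi(a,\ell)\sim\ell/\log\ell$, uniformly for $a$ in compact subsets of $(0,\infty)$. In case (ii), $\ell\sim\frac12\log(1/(\eps^2\tau))$ and $\ell/\tau\to0$, so \eqref{eq:Phiprop} gives $\Phi(\mu_k\tau,\ell)\sim\sqrt{2\mu_k\tau\ell}$ uniformly in $k$. In case (iii), $\Phi(\mu_k\tau,\ell)\le C(\sqrt{\tau\ell}+\ell)=o(1/\eps)$. In each case $G/n\to\infty$, and Theorem~\ref{thm:sharp} applies.
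\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $G_\infty=(\sum_k\sqrt{\mu_k})^2/(2\delta)$, and note that $G_\infty\asymp n/\eps$.

For the lower bound, fix $r>0$ and a policy $\pi$ with finite cost. Put $w_k=u_k/\mu_k+r\eps$, so that $\sum_k\mu_kw_k=(1+r)\delta$. The Cauchy--Schwarz inequality gives $\sum_k1/(2w_k)\ge G_\infty/(1+r)$. By Lemma~\ref{lem:jensen}, once $\eps^2\tau$ is large enough,
\[
J(\pi)\ge\bigl(1-2e^{-\mu_{\min}r^2\eps^2\tau/2}\bigr)\frac{G_\infty}{1+r}-\frac n2.
\]
This holds uniformly over policies. Taking the limit and then letting $r\to0$ gives $\liminf J^*/G_\infty\ge1$.

For the upper bound, let
\[
\eta_k=\frac{\sqrt{\mu_k}}{\sum_l\sqrt{\mu_l}},\qquad v_k=\frac{\delta\eta_k}{\mu_k}\asymp\eps,\qquad\alpha_k=\frac{\mu_k(1-v_k)}\lambda.
\]
For small $\eps$, the $\alpha_k$ form a probability vector. By Tijdeman's theorem \cite{Tijdeman}, there is a deterministic sequence of servers in which, for all $m$ and $k$, the number of occurrences of $k$ among the first $m$ terms differs from $\alpha_km$ by less than one. Route the jobs according to this sequence, so that $A_k(s,t]\le\alpha_kA(s,t]+2$. With $\beta=\delta/\sqrt n$, equation \eqref{eq:lindley} gives
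\[
Q_k(t)\le2+\alpha_k\sup_{0\le s\le t}\bigl(A(s,t]-(\lambda+\beta)(t-s)\bigr)+\sup_{0\le s\le t}\bigl(\alpha_k(\lambda+\beta)(t-s)-N_k(s,t]\bigr).
\]
We have $\alpha_k(\lambda+\beta)\le\mu_k\bigl(1-v_k(1-Cn^{-1/2})\bigr)$. By \eqref{eq:supup} and \eqref{eq:supdown}, the cost of this policy is at most
\[
2n+\frac\lambda{2\beta}+\frac1{1-Cn^{-1/2}}\sum_k\frac1{2v_k}\le2n+\frac{\sqrt n}{2\eps}+\frac{G_\infty}{1-Cn^{-1/2}}=(1+o(1))G_\infty.
\]
Its fairness measure is $\eta$, since $u_k=\mu_k-\alpha_k\lambda=\delta\eta_k$.
\end{proof}

\section{Conclusion}

We determined the optimal performance of load balancing with delayed information up to a constant factor for all system parameters, and to first order in the heavy-traffic regimes of Theorems~\ref{thm:sharp} and~\ref{thm:long}. The delay affects the optimal cost through a safety stock at each server, whose size depends on the share of idle capacity that the server receives. The replay policy assigns these shares by discarding reports, and leaves the rest of the work to JSQ.

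Some questions remain. When $\tau$ is of order $\eps^{-2}$, which is the diffusion time scale, we know the optimal cost only up to a constant. The same is true at a fixed load, and for long delays with a fixed number of servers. Exact answers in these regimes appear to require the solution of a lost-sales control problem with a lead time. Our proofs also rely on exponential service times and a single dispatcher. Proposition~\ref{prop:compare} is a sample-path statement, and it may be a useful starting point for removing these assumptions.

\appendix
\section*{Appendices}

\section{Proof of the JSQ Bound in Section~\ref{sec:aux}}\label{app:jsq}

\begin{proof}[Proof of Proposition~\ref{prop:jsq}]
We use the drift method in the style of \cite{EryilmazSrikant}, with an exponential potential centered at the mean as in \cite{PTW}. Let $\cG$ be the generator, $\nu=\sum_k\nu_k$ and $\nu_0=\mu_{\min}/2$. Let $k^*$ be the queue that would receive the next arrival, and define
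\[
S=\sum_kZ_k,\qquad\bar Z=S/n,\qquad M=\min_kZ_k,\qquad x_k=Z_k-\bar Z,\qquad I=\sum_k\nu_k\II(Z_k=0).
\]

If $b>0$ satisfies $\lambda e^b<\nu$, then $f=\sum_ke^{bZ_k}$ satisfies $\cG f\le-c'f+\nu$ for some $c'>0$, because $\nu e^{bM}\le\sum_k\nu_ke^{bZ_k}$. Hence the chain is positive recurrent, all its stationary moments are finite, and the long-run mean of $S$ equals its stationary mean. Expectations below are stationary. We use $\EE\cG f=0$ for polynomials $f$. We also use the comparison theorem \cite{GlynnZeevi}: if $f,g,h\ge0$ and $\cG f\le h-g$, then $\EE g\le\EE h$.

The functions $S$, $\sum_kZ_k^2$ and $S^2$ give, respectively,
\begin{equation}\label{eq:identities}
\EE I=\Delta,\qquad\sum_k\nu_k\EE Z_k=\lambda\EE M+\lambda,\qquad\Delta\,\EE S=\lambda+\EE[SI].
\end{equation}
The second identity implies $\sum_k\nu_k\EE(Z_k-M)\le\lambda$, and hence
\begin{equation}\label{eq:spread}
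\EE(\bar Z-M)\le C.
\end{equation}
It also implies $\EE M\le\lambda/\Delta$. If $\Delta>n\nu_0/2$, these two bounds give $\EE S\le Cn$. We may therefore assume that $\Delta\le n\nu_0/2$. By the third identity, it suffices to prove that
\begin{equation}\label{eq:goal}
\EE[SI]\le Cn(\Delta+\sqrt\Delta).
\end{equation}

\emph{Step 1: queues above the mean.}
We have
\[
\cG x_k=\lambda\II(k=k^*)-\nu_k\II(Z_k>0)+(\Delta-I)/n.
\]
The jumps of $x_k$ are at most one in absolute value, and the sum of their squares, weighted by their rates, is at most $\lambda\II(k=k^*)+3\mu_{\max}$. Also $x_k\le0$ if $k=k^*$ or $Z_k=0$. Using $e^y\le1+y+y^2$ for $|y|\le1$, we find, for $0<b\le b_0:=\nu_0/(12\mu_{\max})$,
\[
\cG e^{bx_k}\le-\frac{b\nu_0}4e^{bx_k}+2\lambda\II(k=k^*)+\nu_k.
\]
Thus $\Gamma_b:=\sum_ke^{bx_k}$ satisfies $\cG\Gamma_b\le-(b\nu_0/4)\Gamma_b+Cn$. In particular, $\EE\Gamma_{b_0}\le Cn$.

Let $\Gamma=\Gamma_{b_0/2}$, and choose a constant $K_1$ such that $\cG\Gamma\le-c(\Gamma-K_1n)$. A transition at queue $j$ changes $\Gamma$ by at most $C(e^{b_0x_j/2}+\Gamma/n)$. Since $x_{k^*}\le0$ and $\Gamma^2\le n\Gamma_{b_0}$, the sum of the squared changes, weighted by their rates, is at most $C(\Gamma_{b_0}+n)$. Hence
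\[
\cG(\Gamma-K_1n)_+^2\le-2c(\Gamma-K_1n)_+^2+C(\Gamma_{b_0}+n),
\]
and so $\EE(\Gamma-K_1n)_+^2\le Cn$. Put $P=\sum_k(x_k)_+=\sum_k(x_k)_-$. Since $P\le2\Gamma/b_0$, we obtain, with $K=2K_1/b_0$,
\begin{equation}\label{eq:P}
\EE(P-Kn)_+^2\le Cn.
\end{equation}

\emph{Step 2: queues below the mean.}
Let $V=\sum_k(x_k)_-^2$. Since $\max_k(x_k)_-=\bar Z-M\le\sqrt V$,
\[
V\le(\bar Z-M)P\le Kn(\bar Z-M)+\sqrt V\,(P-Kn)_+.
\]
By \eqref{eq:spread}, \eqref{eq:P} and the Cauchy--Schwarz inequality, $\EE V\le Cn+C\sqrt{n\,\EE V}$. As $\EE V$ is finite, it follows that
\begin{equation}\label{eq:V}
\EE V\le Cn.
\end{equation}

\emph{Step 3: idleness when the total is large.}
Let $D$ be the number of empty queues, and let $L$ be the number of queues with at most one job. An arrival raises $S$ by one and replaces $D$ by $(D-1)_+$. A departure lowers $S$, and departures that raise $D$ occur at rate at most $\mu_{\max}L$. Therefore
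\[
\cG(S^2D^2)\le-\lambda S^2D+\lambda(2S+1)D^2+2\mu_{\max}LS^2D+\mu_{\max}LS^2.
\]
We bound the three positive terms in turn.

First, $D\le n$ gives $\lambda(2S+1)D^2\le\lambda S^2D/4+Cn^3D$.

Second, if $L\le\lambda/(8\mu_{\max})$, then $2\mu_{\max}LS^2D\le\lambda S^2D/4$. Otherwise $L\ge cn$. Since $L(\bar Z-1)\le P$, we then have $S\le n+CP\le Cn+C(P-Kn)_+$, and hence
\[
LS^2D\le Cn^3D+Cn^2(P-Kn)_+^2.
\]

Third, $\bar Z\le(x_k)_-+1$ for each queue counted in $L$, so $LS^2\le2n^2(V+n)$.

Altogether,
\[
\cG(S^2D^2)\le-\frac\lambda2S^2D+Cn^3D+Cn^2\bigl(V+n+(P-Kn)_+^2\bigr).
\]
Now $\EE D\le\Delta/\nu_0$ and $\lambda\ge cn$. With \eqref{eq:P} and \eqref{eq:V}, this gives $\EE[S^2D]\le Cn^2(1+\Delta)$. Finally,
\[
\EE[SI]\le\mu_{\max}\sqrt{\EE[S^2D]\,\EE D}\le Cn\sqrt{\Delta(1+\Delta)},
\]
which proves \eqref{eq:goal}.
\end{proof}

\section{Proof of the Poisson Estimate in Section~\ref{sec:lower}}\label{app:poisson}

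\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
Let
\[
z=v\sqrt{1+a},\qquad y=\Phi(a,\ell-\sqrt\ell),\qquad h=\lceil\sqrt{1+a}\,\rceil\le\sqrt a+2.
\]
Since $\ell=\log(e+1/z)$, taking $\ell_0\ge2$ ensures that $z\le1/e$, and hence $z\le2e^{-\ell}$.

Suppose first that $y\ge h$, and set $\sigma=a+y-h$. The interval $(\sigma,\sigma+h]$ contains $h$ integers $m$, each satisfying $a<m\le a+y$. For each of them, the bound $m!\le e\sqrt m\,(m/e)^m$ gives
\[
\PP(\Pi(a)=m)\ge\frac{e^{-\Lambda_a(m-a)}}{e\sqrt m}\ge\frac{e^{-\ell+\sqrt\ell}}{e\sqrt{a+y}}.
\]
By \eqref{eq:Phiprop}, $a+y\le3\ell(1+a)$. Therefore, if $\ell_0$ is large enough,
\[
\PP(\Pi(a)\ge\sigma)\ge\frac{e^{-\ell+\sqrt\ell}}{e\sqrt{3\ell}}\ge2e^{-\ell}\ge z.
\]

Suppose next that $y<h$. Then $\sqrt{2a(\ell-\sqrt\ell)}<\sqrt a+2$, which forces $a<1$ if $\ell_0$ is large enough. Set $\sigma=0$, so that $\PP(\Pi(a)\ge\sigma)=1\ge z$.

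In both cases, $\sigma\ge a+y-h-1\ge a+y-\sqrt a-3$. By \eqref{eq:Phiprop}, $y\ge(1-\ell^{-1/2})\Phi(a,\ell)$ and $\sqrt a\le\ell^{-1/2}\Phi(a,\ell)$. This gives the stated bound on $\sigma$.
\end{proof}

\section{Dependencies among the Results}

\begin{center}
\begin{tabular}{lll}
\toprule
Result & Upper bound & Lower bound\\
\midrule
Theorem~\ref{thm:universal}, Corollary~\ref{cor:common} & Propositions~\ref{prop:compare}, \ref{prop:jsq}; Lemma~\ref{lem:buffer} & Proposition~\ref{prop:single}; \eqref{eq:basic}\\
Theorem~\ref{thm:sharp}, Corollary~\ref{cor:regimes} & Propositions~\ref{prop:compare}, \ref{prop:jsq}; Lemma~\ref{lem:buffer} & Proposition~\ref{prop:additive}\\
Theorem~\ref{thm:long} & Weighted round robin & Lemma~\ref{lem:jensen}\\
\bottomrule
\end{tabular}
\end{center}
Propositions~\ref{prop:single} and~\ref{prop:additive} both rest on Lemmas~\ref{lem:poisson} and~\ref{lem:window}.

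\end{document}
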